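\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\G{\mathrm{G}}
\def\F{\mathcal{F}}
\def\Id{\mathrm{Id}}
\def\hau{\mathcal{H}}
\def\netm{\mathcal{M}}
\def\gauge{\mathfrak{D}}
\def\dd{\,\mathrm{d}}
\def\eps{\varepsilon}
\def\ph{\varphi}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prp}{Proposition}
\newtheorem{lem}[prp]{Lemma}
\newtheorem{cor}[prp]{Corollary}
\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem*{nota}{Notation}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\renewcommand{\theenumi}{\alph{enumi}}

\title[Quasiconformal invariance of large intersection properties]{Quasiconformal invariance of large intersection properties in approximation by affine subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

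\begin{abstract}
We consider the points that lie infinitely often close to a family of affine subspaces of positive dimension. We show that the large intersection properties of this set survive every quasiconformal change of variables, at the critical gauge and without any transversality assumption. This is false for approximation by points. For hyperplanes and quasisymmetric maps into arbitrary metric spaces, we obtain a sharp integral test on the gauge. As an application, the sets of well approximable systems of linear forms in at least two variables are minimal for conformal dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Many exceptional sets in Diophantine approximation and in small divisor problems can be written as
\begin{equation}\label{defF}
\F=\bigl\{p\in\R^d \:\big|\: \dist(p,P_i)<r_i\text{ for infinitely many }i\in I\bigr\},
\end{equation}
where $I$ is denumerable and the $P_i$ are affine subspaces of a given dimension $k$. A basic example is the set $W_{m,n}(\tau)$ of all $(x_1,\ldots,x_m)\in(\R^n)^m$ such that
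\[
\max_{1\leq j\leq m}\dist(q\cdot x_j,\Z)<\|q\|_\infty^{-\tau}\qquad\text{for infinitely many }q\in\Z^n\setminus\{0\}.
\]
Here $k=m(n-1)$. For $\tau>n/m$, J.~Bovey and M.~Dodson~\cite{BD} found that this set has Hausdorff dimension $k+(m+n)/(1+\tau)$. Finer statements require gauge functions.

\begin{nota}
As in~\cite{Dur09}, $\gauge_d$ is the set of functions $g$ with $g(0)=0$ such that, near zero, $g$ is continuous and nondecreasing while $g(r)/r^d$ is positive and nonincreasing. We write $g_1\prec g_2$ when $g_1/g_2$ tends monotonically to infinity at zero, and $\Id$ for the identity. Throughout, $m=d-k$ is the codimension of the subspaces.
\end{nota}

Let $h\in\gauge_m$, and suppose that replacing $r_i$ by $h(r_i)^{1/m}$ in~\eqref{defF} produces a set of full Lebesgue measure. Then $\F$ has maximal Hausdorff measure for the gauge $g=\Id^kh$. This mass transference principle is due to V.~Beresnevich and S.~Velani for points~\cite{BV1}, and for subspaces under a transversality condition~\cite{BV2}. Under the same condition and a slightly stronger measure hypothesis, A.~Durand~\cite{Dur09} proved that $\F$ is a set with large intersection with respect to $g$, in a sense extending that of K.~Falconer~\cite{Fal94}. In particular, $\F$ keeps its size when it is intersected with countably many of its bi-Lipschitz images.

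The hypotheses of these results have since been relaxed. D.~Allen and Beresnevich~\cite{AB} removed transversality from the statement on Hausdorff measures, and Allen and S.~Baker~\cite{ABa} allowed more general sets in place of the $P_i$. Other shapes are treated in~\cite{KR,WW}, and Hausdorff contents in~\cite{EB}. The work closest to ours is that of Y.~He~\cite{He}, who obtained the large intersection property in the setting of~\cite{ABa}, with a content bound at the critical gauge $g$ itself.

In this paper we strengthen the conclusion. The properties just described are bi-Lipschitz invariants, but they do not control quasiconformal images, since quasiconformal maps can lower Hausdorff dimension. We prove that, as soon as $k\geq1$, \emph{every quasiconformal image of $\F$ is a set with large intersection for the same gauge $g$}. This holds in all dimensions, for all $h\in\gauge_m$, and with no assumption besides that of full measure. It fails for $k=0$.

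We then turn to quasisymmetric maps into arbitrary metric spaces. M.~Romney~\cite{Rom} showed that such a map can send a set of full Lebesgue measure onto a set of arbitrarily small dimension, so one might expect the hypothesis to become useless. Nevertheless, for hyperplanes in $\R^d$ with $d\geq3$, the conclusion persists for all families and all maps if and only if
\[
\int_0\frac{\mathrm{d}r}{h(r)}<\infty.
\]
The same holds in the plane for regular gauges. In higher codimension our results on metric targets are partial, but they suffice to show that no quasisymmetric map lowers the dimension of $W_{m,n}(\tau)$ when $n\geq2$.

The proofs use several ideas from elsewhere. Bounding quasisymmetric images from below by means of curves goes back to P.~Pansu~\cite{Pan}, and was applied to products by J.~Tyson~\cite{Tys}; see also~\cite{BT,Hak}. We use no curves inside $\F$. Instead, we apply this method to the open sets whose intersection is $\F$, and pass to the limit by a self-improvement argument in the spirit of~\cite{Fal94,EB,He}. The sufficiency of the integral test rests on the $L^2$ argument of A.~C\'ordoba~\cite{Cor}. Its necessity combines a variant of Romney's metric with a Nikodym set of planes, as in~\cite{Fal86}, built from digit expansions as in~\cite{Saw,Kei}. A similar integral test appears in~\cite{PS} for projections.

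Section~\ref{classes} introduces the classes of sets that we use, Section~\ref{main} states the main results and Section~\ref{dioph} applies them to linear forms. The proofs occupy Sections~\ref{pfclasses} to~\ref{pfcdim}.

\section{Large intersection properties and quasisymmetric maps}\label{classes}

We write $|E|$ for the diameter of a set $E$ in a metric space, $\hau^g(E)$ for its Hausdorff $g$-measure, and $\hau^g_\infty(E)$ for the infimum of $\sum_jg(|E_j|)$ over all countable covers of $E$. Balls in $\R^d$ are open and Euclidean. The radius of a ball $B$ is $t(B)$, and $\lambda B$ is the concentric ball of radius $\lambda t(B)$. The letter $V$ always denotes a nonempty open subset of $\R^d$, with $d\geq2$.

Let $g\in\gauge_d$, and let $\eps_g$ be the supremum of the $\eps\leq1$ such that the two monotonicity conditions hold on $(0,\eps]$. The outer net measure $\netm^g_\infty$ is defined like $\hau^g_\infty$, using only half-open dyadic cubes of diameter less than $\eps_g$. Durand's class $\G^g(V)$ consists of the $G_\delta$-sets $F$ such that
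\begin{equation}\label{fullnet}
\netm^{\overline g}_\infty(F\cap U)=\netm^{\overline g}_\infty(U)
\end{equation}
for all open $U\subseteq V$ and all $\overline g\in\gauge_d$ with $\overline g\prec g$, see~\cite{Dur08}.

An embedding $f$ into a metric space $(Y,\varrho)$ is \emph{$\eta$-quasisymmetric}, where $\eta$ is a homeomorphism of $[0,\infty)$, if for all distinct points $p,p',p''$,
\[
\frac{\varrho(f(p),f(p'))}{\varrho(f(p),f(p''))}\leq\eta\left(\frac{|p-p'|}{|p-p''|}\right).
\]
We call an embedding $f:V\to Y$ \emph{locally quasisymmetric} if, for some $\eta$, it is $\eta$-quasisymmetric on each ball $B$ with $2B\subseteq V$. Quasiconformal homeomorphisms of $V$ onto open subsets of $\R^d$ have this property~\cite[Theorem~11.14]{Hei}. We put $|E|_f=|f(E)|$. A ball $B$ is \emph{admissible} if $100B\subseteq V$, $t(B)\leq1$ and $|B|_f\leq1$. Every ball contained in an admissible ball is admissible.

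From now on, unless otherwise stated,
\[
1\leq k\leq d-1,\qquad h\in\gauge_m,\qquad g=\Id^kh.
\]
Only the germ of $h$ at zero matters. We redefine $h(r)$ as a multiple of $r^m$ away from zero, so that continuity and both monotonicity conditions hold on $(0,\infty)$.

\begin{df}
Let $f:V\to Y$ be locally quasisymmetric. The class $\G^g_f(V)$ consists of the $G_\delta$-subsets $F$ of $\R^d$ for which there is $c>0$ such that
\[
\hau^g_\infty(f(F\cap B))\geq c\,g(|B|_f)\qquad\text{for every admissible ball }B.
\]
\end{df}

For $f=\Id$, this is a local form of the class used in~\cite{He}. That paper assumes the space to be Ahlfors regular, which $f(V)$ need not be. The usual properties still hold.

\begin{thm}\label{thmclasses}
Let $f:V\to Y$ be locally quasisymmetric.
\begin{enumerate}
\item The class $\G^g_f(V)$ is closed under countable intersections.
\item If $F\in\G^g_f(V)$ and $U\subseteq V$ is open and nonempty, then $\hau^g(f(F\cap U))$ is positive, and it is infinite when $g\prec\Id^d$.
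\item If $Y=\R^d$ and $F\in\G^g_f(V)$, then $f(F\cap V)$ satisfies~\eqref{fullnet} for all open $U\subseteq f(V)$ and all $\overline g\in\gauge_d$ with $g=\mathrm{O}(\overline g)$ at zero. In particular, it belongs to $\G^g(f(V))$ and to $\G^g_\Id(f(V))$.
\end{enumerate}
\end{thm}

\section{Approximation by affine subspaces}\label{main}

We consider the same families $(P_i,r_i)_{i\in I}$ as in~\cite{Dur09}. Thus the radii are positive and bounded, and for each $\eps>0$ a bounded set meets only finitely many $P_i$ with $r_i>\eps$. The \emph{exceptional set} is
\[
X=\bigl\{p\in V\:\big|\:\dist(p,P_i)<h(r_i)^{1/m}\text{ for only finitely many }i\in I\bigr\},
\]
and our hypothesis is that
\begin{equation}\label{H}
X\text{ has Lebesgue measure zero.}\tag{H}
\end{equation}
The main theorem of~\cite{Dur09} gives $\F\in\G^g(V)$ under two assumptions: the $P_i$ are uniformly transverse to a fixed $m$-dimensional subspace, and~\eqref{H} holds for some gauge $\underline h\in\gauge_m$ with $h\prec\underline h$. Our main result is the following.

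\begin{thm}\label{thmqc}
Let $1\leq k\leq d-1$, $h\in\gauge_{d-k}$ and $g=\Id^kh$, and assume~\eqref{H}. Then, for every quasiconformal homeomorphism $f$ of $V$ onto an open subset of $\R^d$, the set $f(\F\cap V)$ belongs to $\G^g(f(V))$ and to $\G^g_\Id(f(V))$. Moreover,
\[
\netm^g_\infty(f(\F\cap V)\cap U)=\netm^g_\infty(U)\qquad\text{for every open }U\subseteq f(V).
\]
\end{thm}

\begin{rem}
The case $f=\Id$ contains Durand's theorem for $k\geq1$, and is essentially due to He~\cite{He}. What is new is the freedom in $f$. The conclusions are unchanged when $h$ is multiplied by a constant, so the choice of norm on $\R^d$ is immaterial.
\end{rem}

We now allow metric targets. Say that a subset $E$ of $V$ is \emph{$f$-negligible} if there is a direction such that $f(E\cap\ell)$ has zero one-dimensional Hausdorff measure for almost every line $\ell$ in that direction.

\begin{thm}\label{thmqs}
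Assume~\eqref{H}, and let $f:V\to Y$ be locally quasisymmetric. Then $\F\in\G^g_f(V)$ in each of the following cases:
\begin{enumerate}
\item the set $X$ is $f$-negligible;
\item $\int_0\mathrm{d}r/h(r)<\infty$ and $k\geq2$;
\item $\int_0\mathrm{d}r/h(r)<\infty$, $k=1$ and $u\mapsto\log h(e^{-u})$ is concave for large $u$.
\end{enumerate}
\end{thm}

A quasiconformal map is locally absolutely continuous on almost every line parallel to a coordinate axis~\cite{Vai}. Every Lebesgue null set is therefore negligible for it, and Theorem~\ref{thmqc} follows from Theorems~\ref{thmqs}(a) and~\ref{thmclasses}(c). The concavity in~(c) holds, for instance, for $r^s$ and for $r\log(1/r)(\log\log(1/r))^a$ with $a\geq0$.

The next result shows that neither the condition $k\geq1$ nor an integral condition can be dispensed with.

\begin{thm}\label{thmsharp}
\leavevmode
\begin{enumerate}
\item Let $k=0$ and $g=h=\Id^s$ with $0<s<d$. There are a family with empty exceptional set in $\R^d$ and a quasiconformal map $f:\R^d\to\R^d$ such that $\hau^g(f(\F))=0$.
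\item Let $1\leq k\leq d-1$, and suppose that $\int_0\mathrm{d}r/h(r)^{1/m}=\infty$. There are an open cube $V$, a family satisfying~\eqref{H} and a quasisymmetric map $f$ of $V$ onto a metric space such that $\hau^g(f(\F\cap V))=0$.
\end{enumerate}
\end{thm}

For hyperplanes the two integrals coincide, which gives the announced test.

\begin{cor}
Let $k=d-1\geq2$ and $h\in\gauge_1$. Then~\eqref{H} implies $\F\in\G^g_f(V)$, for all $V$, all families and all locally quasisymmetric maps $f$, if and only if $\int_0\mathrm{d}r/h(r)<\infty$. For $d=2$, the same is true among gauges satisfying the concavity condition of Theorem~\ref{thmqs}(c).
\end{cor}

The \emph{conformal dimension} of a set is the infimum of the Hausdorff dimensions of its quasisymmetric images in metric spaces. One case of our last theorem involves the Kakeya maximal function $\mathcal K_\delta\phi$. Its value at a direction is the supremum of the averages of $|\phi|$ over the tubes of length one and radius $\delta$ having that direction. The \emph{Kakeya maximal estimate in $\R^n$} is the assertion that
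\begin{equation}\label{kak}
\|\mathcal K_\delta\phi\|_{L^n(\mathbb S^{n-1})}\leq C_\eps\delta^{-\eps}\|\phi\|_{L^n(\R^n)}\qquad\text{for all }\eps>0\text{ and }0<\delta<1.
\end{equation}

\begin{thm}\label{thmcdim}
Let $k\geq1$, and assume~\eqref{H} for a constant multiple of $\Id^s$, with $0<s\leq m$. Then $\F\cap V$ has conformal dimension at least $k+s$ in each of the following cases:
\begin{enumerate}
\item $X$ has $\sigma$-finite $(d-1)$-dimensional Hausdorff measure;
\item $s\leq1$, which is automatic for hyperplanes;
\item $k\geq2$ and the Kakeya maximal estimate holds in $\R^{\lceil s\rceil+1}$.
\end{enumerate}
\end{thm}

\begin{rem}
We treat~\eqref{kak} as a hypothesis, and it is used only in case~(c). A proof for $n=3$, which covers $1<s\leq2$, is announced in~\cite{OA}. Some input of this kind is unavoidable. Indeed, the proof of Theorem~\ref{thmsharp}(b) gives a counterexample for any gauge admitting the Nikodym configurations of Lemma~\ref{nikodym}. For metric targets and $m\geq2$, we do not determine the exact class of gauges. Nor do we know whether~\eqref{H} alone gives conformal dimension at least $1+s$ when $k=1$ and $s>1$.
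\end{rem}

\section{Applications to Diophantine approximation}\label{dioph}

Let $b\in\R^m$ and let $\psi:\N\to[0,\infty)$ tend to zero. Denote by $S^b_\psi$ the set of $(x_1,\ldots,x_m)\in(\R^n)^m$ such that $\max_j\dist(q\cdot x_j-b_j,\Z)<\psi(\|q\|_\infty)$ for infinitely many $q\in\Z^n\setminus\{0\}$. This $G_\delta$-set contains the set~\eqref{defF} associated with
\[
P_{a,q}=\{x\:|\:q\cdot x_j=a_j+b_j\text{ for all }j\},\qquad r_{a,q}=\psi(\|q\|_\infty)/|q|,
\]
where $a\in\Z^m$ and zero radii are omitted. Here $d=mn$ and $k=m(n-1)$.

\begin{cor}
Let $n\geq2$ and $mn>2$. Let $h\in\gauge_m$ satisfy $h\prec\Id^m$ and $\sum_Qh(\psi(Q)/Q)Q^{m+n-1}=\infty$. For any sequence $(f_j)$ of quasiconformal homeomorphisms of $\R^{mn}$, the set $\bigcap_jf_j(S^b_\psi)$ belongs to $\G^g(\R^{mn})$ and has infinite Hausdorff $g$-measure in every nonempty open set.
\end{cor}

\begin{proof}
Allen and F.~Ram\'irez~\cite{AR} proved that, when $mn>2$, the set $S^b_\theta$ has full measure for every $\theta:\N\to[0,\infty)$ with $\sum_QQ^{n-1}\theta(Q)^m=\infty$. The choice $\theta(Q)=(mn)^{-1/2}Q\,h(\psi(Q)/Q)^{1/m}$ yields~\eqref{H}. Apply Theorem~\ref{thmqc} to each $f_j$, and then Theorem~\ref{thmclasses} to the identity map.
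\end{proof}

\begin{cor}
Let $n\geq2$, $m\geq1$ and $\tau>n/m$. The conformal dimension of $W_{m,n}(\tau)$ equals its Hausdorff dimension, namely $m(n-1)+(m+n)/(1+\tau)$.
\end{cor}

\begin{proof}
Take $b=0$, $\psi(Q)=Q^{-\tau}$ and $s=(m+n)/(1+\tau)$. By Dirichlet's theorem, every $x$ satisfies $\dist(x,P_{a,q})\leq\sqrt m\,\|q\|_\infty^{-1-n/m}$ infinitely often. Hence $X$ is empty when $h$ is a large multiple of $\Id^s$. Theorem~\ref{thmcdim}(a) gives the lower bound, and~\cite{BD} the upper bound.
\end{proof}

\section{Proof of Theorem~\ref{thmclasses}}\label{pfclasses}

The constants implied by $\lesssim$ and $\asymp$ may depend on $d$, $\eta$ and $h$, but never on the balls or covers involved. Multiplying $h$ by a large constant, we may assume that $\ph(r)=h(r)/r^m\geq1$ for all $r>0$. Thus, for $u,t>0$,
\begin{equation}\label{gscale}
g(t)\geq t^d,\qquad\min(u^k,u^d)\,g(t)\leq g(ut)\leq\max(u^k,u^d)\,g(t).
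\end{equation}
By~\cite[Proposition~10.8 and Theorem~11.3]{Hei}, there is $\beta\in(0,1]$ such that
\begin{equation}\label{qs}
\left(\frac{|E|}{|E'|}\right)^{1/\beta}\lesssim\frac{|E|_f}{|E'|_f}\lesssim\left(\frac{|E|}{|E'|}\right)^{\beta}
\end{equation}
whenever $B$ is admissible, $E\subseteq E'\subseteq50B$ and $|E|>0$. For a ball $A$, let
\[
w(A)=\frac{|A|_f}{t(A)},\qquad\zeta(A)=\Phi(w(A))\,t(A)^d,\qquad\text{where }\Phi(u)=\min(u,u^d).
\]
Dilating $A$ by a bounded factor changes $|A|_f$, $g(|A|_f)$ and $\zeta(A)$ by bounded factors. By~\eqref{gscale},
\begin{equation}\label{zeta}
\zeta(A)\leq|A|_f^d\qquad\text{and}\qquad\zeta(A)\leq\Phi(w(A))\,g(t(A))\leq g(|A|_f).
\end{equation}
Since $\Phi(u)/u$ is nondecreasing and $\Phi$ is doubling,
\begin{equation}\label{convex}
u\gtrsim u_0\quad\Longrightarrow\quad u/u_0\lesssim\Phi(u)/\Phi(u_0).
\end{equation}
Given balls $A_j$, we abbreviate $t_j=t(A_j)$ and $w_j=w(A_j)$.

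Let $E$ be a subset of an admissible ball $B$. A \emph{standard cover} of $E$ is a cover by balls $A_j$ that meet $B$ and have radii at most $t(B)/(100d)$, the balls $\frac15A_j$ being disjoint. Up to a constant, lower bounds for $\hau^g_\infty(f(E))$ need only be checked on the sums $\sum_jg(|A_j|_f)$ of standard covers. To see this, pull back an arbitrary cover to $B$. Enclose each piece in a ball of comparable diameter, or in a very small ball if it is a point. Replace each large ball by boundedly many smaller ones, and apply Vitali's $5r$-covering lemma. By~\eqref{qs}, each step multiplies the sum by at most a constant, up to an arbitrarily small error.

\subsection{Segments and plates}

\begin{lem}\label{segment}
There is $c>0$ with the following property. Let $\gamma$ be a compact segment in an admissible ball. Suppose that balls $A_j$ with $t_j\leq|\gamma|$ cover $\gamma$, except for a set whose image under $f$ has zero length. Then
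\[
\sum_{j:\ A_j\cap\gamma\neq\emptyset,\ w_j\geq c|\gamma|_f/|\gamma|}|A_j|_f\geq c\,|\gamma|_f.
\]
\end{lem}

\begin{proof}
Cover the image of the uncovered set by open sets whose diameters sum to at most $|\gamma|_f/2$. Their preimages, together with the intervals $\gamma\cap2A_j$ for which $A_j$ meets $\gamma$, form an open cover of $\gamma$. Take a minimal finite subcover, and let $J$ index its intervals. No point lies in three of these intervals, and the $j$th has length at least $t_j$. So $\sum_Jt_j\leq2|\gamma|$. As $f(\gamma)$ is connected, $|\gamma|_f/2\leq\sum_J|2A_j|_f\lesssim\sum_J|A_j|_f$. The terms with $w_j<c|\gamma|_f/|\gamma|$ contribute at most $2c|\gamma|_f$ to the last sum, and can be discarded if $c$ is small.
\end{proof}

The next lemma is where the positive dimension of the subspaces is used.

\begin{lem}\label{plate}
There is $c_0>0$ such that the following holds. Let $S=B(z,\rho)$ be admissible, and let $A_j$ be balls meeting $S$ with $t_j\leq\rho$.
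\begin{enumerate}
\item Let $P$ be a $k$-plane through $z$ and let $0<r\leq\rho$. If the $A_j$ cover the plate $R=\{p\in S\:|\:\dist(p,P)<r\}$, then
\[
\sum_{j:\ A_j\cap R\neq\emptyset,\ w_j\geq c_0w(S)}w_j\,t_j^k\min(1,t_j/r)^m\gtrsim w(S)\rho^k.
\]
\item If the $A_j$ cover $S$ except for an $f$-negligible set, then
\[
\sum_j\min\left(\frac{\zeta(A_j)}{\zeta(S)},\frac{|A_j|_f^d}{|S|_f^d}\right)\gtrsim1.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\mathbf e$ be a unit vector parallel to $P$. Consider the segments $y+[-\rho/2,\rho/2]\mathbf e$, where $y\in z+\mathbf e^\perp$, $|y-z|<\rho/2$ and $\dist(y,P)<r$. They lie in $R$, and their images have diameter $\asymp|S|_f$. The parameters $y$ form a set of $(d-1)$-dimensional measure $\asymp\rho^{k-1}r^m$. Those whose segment meets $A_j$ form a set of measure $\lesssim t_j^{k-1}\min(t_j,r)^m$. Integrating Lemma~\ref{segment} over $y$ gives~(a).

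For~(b), take $r=\rho$, let $\mathbf e$ be the direction in the definition of negligibility, and choose $P$ parallel to it. Lemma~\ref{segment} applies for almost every $y$. Hence the sum of $(w_j/w(S))(t_j/\rho)^d$ over the $j$ with $w_j\geq c_0w(S)$ is $\gtrsim1$. For these $j$, the ratio $w_j/w(S)$ is at most a constant times its $d$th power, and at most a constant times $\Phi(w_j)/\Phi(w(S))$ by~\eqref{convex}.
\end{proof}

\subsection{A criterion for membership}

Let $\xi$ be one of the two ball functions $\zeta$ and $g(|\cdot|_f)$. A set is \emph{$\xi$-null} if, for every $\eps>0$, it can be covered by balls $A$ of radius less than $\eps$ with $\sum\xi(A)<\eps$.

\begin{lem}\label{density}
Let $B$ be admissible, and let $K_j\subseteq3B$ be compact sets of positive diameter with $\sum_jg(|K_j|_f)<\infty$. Put
\[
\nu(S)=\sum_{j:\ K_j\cap S\neq\emptyset}g(|K_j|_f).
\]
Then $\nu(B(p,t))=\mathrm{o}(\xi(B(p,t)))$ as $t\to0$, for all $p\in B\setminus\bigcup_jK_j$ outside a $\xi$-null set.
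\end{lem}

\begin{proof}
Fix $\delta>0$, and let $E$ be the set of such points $p$ where the upper limit of the ratio exceeds $\delta$. It suffices to show that $E$ is $\xi$-null. Fix $N$ and put $T_N=\sum_{j\geq N}g(|K_j|_f)$. For $j\geq N$, take a ball of radius $2|K_j|$ centered in $K_j$. The sum of $\xi$ over these balls is $\lesssim T_N$, and their radii tend to zero by~\eqref{qs}.

Let $p\in E$ lie in none of them. There are arbitrarily small balls $S=B(p,t)$ that miss $K_j$ for all $j<N$ and satisfy $\nu(S)>\delta\xi(S)$. If $K_j$ meets $S$, then $2|K_j|<t+|K_j|$, so $K_j\subseteq2S$. By Vitali's lemma, these points $p$ are covered by balls $10S$ for which the $2S$ are disjoint. Then $\sum\xi(10S)\lesssim\delta^{-1}\sum\nu(S)\leq\delta^{-1}T_N$. Let $N\to\infty$.
\end{proof}

\begin{prp}\label{criterion}
Let $O_1,O_2,\ldots$ be open sets. Suppose that for each $n$ there is $c_n>0$ such that $\hau^g_\infty(f(O_n\cap B))\geq c_n\zeta(B)$ for all admissible $B$. Then $\bigcap_nO_n\in\G^g_f(V)$.
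\end{prp}

\begin{proof}
Let $B$ be admissible. Suppose that $(A_j)$ is a standard cover of $B\cap\bigcap_nO_n$ with $\sum_jg(|A_j|_f)\leq c\,g(|B|_f)$, where $c<1$ is a small constant. Define $\nu$ as above with $K_j=\overline{A_j}$, and let $Z=B\setminus\bigcup_jK_j$. Call a ball $S\subseteq B$ \emph{light} if $\nu(S)\leq c\,g(|S|_f)$. Thus $B$ is light.

We claim that $Z\cap S$ is not $\zeta$-null when $S$ is light. Each $K_j$ meeting $S$ has $|A_j|_f\leq|S|_f$ and, if $c$ is small, $t_j\leq t(S)/2$. By~\eqref{gscale}, the sum of $(|2A_j|_f/|S|_f)^d$ over these $j$ is $\lesssim\nu(S)/g(|S|_f)\leq c$. If $Z\cap S$ were $\zeta$-null, we could complete these balls $2A_j$ to a cover of $S$ violating Lemma~\ref{plate}(b), provided $c$ is small enough. This proves the claim and fixes $c$, independently of $B$.

Now let $S$ be light and let $n\geq1$. By the claim and Lemma~\ref{density} for $\zeta$, there is a ball $S_1\subseteq S$ with $\nu(S_1)<c_n\zeta(S_1)$. Then
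\[
\hau^g_\infty(f(Z\cap O_n\cap S_1))\geq c_n\zeta(S_1)-\nu(S_1)>0.
\]
By Lemma~\ref{density} for $g(|\cdot|_f)$, all small balls around some point of $Z\cap O_n\cap S_1$ are light. So there are arbitrarily small light balls with closure in $S\cap O_n$.

Repeating this for $n=1,2,\ldots$, we obtain nested light balls shrinking to a point of $B\cap\bigcap_nO_n$. Each of them meets $Z$, so this point belongs to $\overline Z$. It therefore lies in none of the open balls $A_j$, a contradiction.
\end{proof}

\subsection{End of the proof}

Each member of $\G^g_f(V)$ is a countable intersection of open sets, and by~\eqref{zeta} these satisfy the hypothesis of Proposition~\ref{criterion}. This gives~(a).

In~(b), positivity is clear. Let $B\subseteq U$ be admissible. Take disjoint balls $S_l\subseteq B$ of a small radius $t$ such that the $2S_l$ cover $\frac12B$. By Lemma~\ref{plate}(b),
\[
\hau^g(f(F\cap B))\geq c\sum_lg(|S_l|_f)\gtrsim c\,|B|_f^d\min_l\ph(|S_l|_f).
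\]
If $g\prec\Id^d$, the minimum tends to infinity as $t\to0$.

For~(c), note that $f(V)$ is open and that $F'=f(F\cap V)$ is a $G_\delta$-set. Let dyadic cubes $\lambda_j$ of diameter less than $\eps_{\overline g}$ cover $F'\cap U$, with $\sum_j\overline g(|\lambda_j|)<\infty$. Then $\sum_jg(|\lambda_j|)<\infty$. Apply Lemma~\ref{density} to the closures of the cubes and to the identity map, for which $\zeta$-null means Lebesgue null. At almost every uncovered point $y\in U$, the cubes meeting $B(y,t)$ have total $g$-cost $\mathrm{o}(t^d)$. However, if $B$ is a small ball around $f^{-1}(y)$ and $t=2|B|_f$, these cubes cover $f(F\cap B)$. Their cost is then at least $c\,g(t/2)\geq c(t/2)^d$. Hence the $\lambda_j$ cover almost all of $U$.

Partition $U$ into maximal dyadic cubes $Q$ of diameter less than $\eps_{\overline g}$. If $Q$ is contained in no $\lambda_j$, the $\lambda_j$ inside $Q$ cover almost all of it. Their $\overline g$-cost is at least $\overline g(|Q|)$, because $\overline g(r)/r^d$ is nonincreasing. Replacing them by $Q$, for each such $Q$, gives a cover of $U$ of no greater cost. This proves~\eqref{fullnet}. Finally, $\netm^g_\infty$ and $\hau^g_\infty$ are comparable on sets of diameter at most one, and $\netm^g_\infty(B)\asymp g(|B|)$ for balls of such diameter. So $F'\in\G^g_\Id(f(V))$.\qed

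\section{Proof of Theorem~\ref{thmqs}}\label{pfqs}

We keep the normalization $\ph\geq1$, which can only shrink $X$, and put $\rho_i=h(r_i)^{1/m}\geq r_i$. Let $I'$ be a cofinite subset of $I$, and let
\[
O=\bigcup_{i\in I'}\{p\:|\:\dist(p,P_i)<r_i\}.
\]
The set $\F$ is a countable intersection of such sets. Fix an admissible ball $B$, which we may take to be $B(0,D)$, and a standard cover $(A_j)$ of $O\cap B$. By Proposition~\ref{criterion}, it suffices to prove that
\begin{equation}\label{goal}
\sum_jg(|A_j|_f)\gtrsim\zeta(B).
\end{equation}
The finiteness condition on the family ensures that each $p\in V\setminus X$ satisfies $\dist(p,P_i)<\rho_i$ for indices $i\in I'$ with arbitrarily small $\rho_i$.

\subsection{The case of a negligible exceptional set}

The set $\frac12B\setminus X$ is covered by balls $B(z,\rho_i)\subseteq B$ with $i\in I'$, $z\in P_i$ and $\rho_i\leq D/10$. Select disjoint ones $S_l$, with associated data $P_l,r_l,\rho_l$, such that the $5S_l$ still cover. Call $l$ \emph{free} if every $A_j$ meeting $S_l$ has $t_j\leq\rho_l$. If $l$ is not free, then $5S_l\subseteq7A_j$ for some $j$. Lemma~\ref{plate}(b), applied to $\frac12B$, therefore gives
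\begin{equation}\label{split}
\zeta(B)\lesssim\sum_j\zeta(A_j)+\sum_{l\text{ free}}\zeta(S_l).
\end{equation}
The first sum is controlled by~\eqref{zeta}.

For free $l$, apply Lemma~\ref{plate}(a) to the plate of width $r_l$ around $P_l$ in $S_l$, which lies in $O\cap B$. Note that $h(r_l)\min(1,t/r_l)^m\leq h(t)$ for all $t>0$. With~\eqref{convex} and~\eqref{zeta}, we get
\[
\zeta(S_l)=\Phi(w(S_l))\,\rho_l^k\,h(r_l)\lesssim\sum_{j:\ A_j\cap S_l\neq\emptyset}\Phi(w_j)g(t_j)\leq\sum_{j:\ A_j\cap S_l\neq\emptyset}g(|A_j|_f).
\]
A given $A_j$ meets boundedly many free balls, since those it meets are disjoint and have radius at least $t_j$. Summing over $l$ in~\eqref{split} yields~\eqref{goal}.

\subsection{Selection of planes}\label{selection}

In the remaining cases, $f$ may contract almost all the balls $S_l$ very strongly, so we follow the planes across the whole of $B$. Let $\kappa=1/(10d)$ and fix any $\rho_*\in(0,\kappa D]$.

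Every $k$-plane is the graph, over some coordinate $k$-plane, of an affine map whose linear part has norm at most $d$. (Choose a maximal minor of a basis.) By~\eqref{H}, for one coordinate splitting $\R^d=\R^k\times\R^m$, the $\rho_i$-neighborhoods of such graphs $P_i$, with $i\in I'$ and $\rho_i\leq\rho_*$, cover a subset of $\kappa B$ of measure $\gtrsim D^d$. By Fubini's theorem, some slice $\{x_0\}\times\R^m$ meets this subset in measure $\gtrsim D^m$. Write
\[
P_i=\{(x,y_i+L_i(x-x_0))\:|\:x\in\R^k\}.
\]
The slice of the $\rho_i$-neighborhood of $P_i$ lies in $B(y_i,2d\rho_i)$. Vitali's lemma thus provides finitely many indices $l$ such that
\begin{equation}\label{selected}
\text{the balls }B(y_l,\rho_l)\text{ are disjoint},\qquad\sum_l\rho_l^m\asymp D^m,\qquad|(x_0,y_l)|\leq\frac{3D}{10}.
\end{equation}

\subsection{The case of a convergent integral}

Put $w=w(B)$. Let $R_l\subseteq O\cap B$ be the plate of width $r_l$ around $P_l$ in the ball with center $(x_0,y_l)$ and radius $D/2$. Apply Lemma~\ref{plate}(a) to $R_l$, multiply by $\rho_l^m$ and sum over $l$. With $J=\{j\:|\:w_j\geq cw\}$ for a suitable constant $c>0$, we obtain
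\begin{equation}\label{start}
wD^d\lesssim\sum_{j\in J}w_jt_j^dM_j,\qquad\text{where}\quad M_j=\sum_{l:\ R_l\cap A_j\neq\emptyset}\frac{\rho_l^m}{\max(r_l,t_j)^m}.
\end{equation}

We first bound the multiplicities $M_j$. Let $0<\delta\leq D/2$. Let $u_l$ be the function equal to $\rho_l^m/\max(r_l,\delta)^m$ at the points of $2B$ within distance $\max(r_l,\delta)$ of $P_l$, and to zero elsewhere. Put $u=\sum_lu_l$ and $v_\delta=(\sum_{l\neq l'}u_lu_{l'})^{1/2}$. Since $u_l\leq\ph(\delta)$, we have $u^2\leq\ph(\delta)u+v_\delta^2$, and hence $u\leq\ph(\delta)+v_\delta$. If $\delta\leq t_j$ and $R_l$ meets $A_j$, the average of $u_l$ over $2A_j$ is $\gtrsim\rho_l^m/\max(r_l,t_j)^m$. Consequently,
\begin{equation}\label{Mj}
M_j\lesssim\ph(\delta)+\inf_{A_j}v_\delta^*\qquad\text{whenever }\delta\leq t_j,
\end{equation}
where $v_\delta^*$ is the uncentered Hardy--Littlewood maximal function of $v_\delta$.

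To estimate $v_\delta$, let $l\neq l'$, $\Delta=|y_l-y_{l'}|$ and $\tau=\max(r_l,r_{l'},\delta)$. The integral of $u_lu_{l'}$ over a fiber $\{x\}\times\R^m$ is $\lesssim\rho_l^m\rho_{l'}^m\tau^{-m}$. It vanishes unless
\[
|x-x_0|\leq3D\qquad\text{and}\qquad|y_l-y_{l'}+(L_l-L_{l'})(x-x_0)|\leq4d\tau.
\]
If $\Delta\geq8d\tau$ and such an $x$ exists, then $\|L_l-L_{l'}\|\geq\Delta/(6D)$, so all such $x$ lie in a slab of width $\lesssim D\tau/\Delta$. In all cases they form a set of measure $\lesssim D^k\tau/(\Delta+\tau)$. Therefore
\[
\int u_lu_{l'}\lesssim D^k\delta^{1-m}\frac{\rho_l^m\rho_{l'}^m}{\Delta+\delta}.
\]
By~\eqref{selected}, $|y-y'|\leq2\Delta$ for $y\in B(y_l,\rho_l)$ and $y'\in B(y_{l'},\rho_{l'})$. Summing over the pairs gives
\begin{equation}\label{L2}
\|v_\delta\|_2^2\lesssim D^k\delta^{1-m}\iint_{|y|,|y'|<D}\frac{\mathrm{d}y\dd y'}{|y-y'|+\delta}\lesssim D^d\int_{\delta/D}^1\frac{\mathrm{d}t}{t^m}.
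\end{equation}

We now group the scales. Let $\omega$ be a positive, continuous and nonincreasing function on $(0,D]$, to be chosen below, such that
\begin{equation}\label{omega}
\int_0^1\frac{\mathrm{d}t}{t^m\omega(Dt)}\lesssim1,\qquad\text{and}\qquad\ph(\delta)\lesssim\ph(t)\ \text{ if }\delta\leq t\text{ and }\omega(\delta)\leq2\omega(t).
\end{equation}
Let $J_a=\{j\in J\:|\:2^a\leq\omega(t_j)<2^{a+1}\}$, and consider only the integers $a$ with $J_a\neq\emptyset$. As $\omega$ tends to infinity at zero, $\delta_a=\inf_{J_a}t_j$ is positive. Moreover $\omega(\delta_a)\leq2^{a+1}$, so $\ph(\delta_a)\lesssim\ph(t_j)$ for $j\in J_a$. By~\eqref{L2},
\[
\sum_a2^{-a}\|v_{\delta_a}\|_2^2\lesssim D^d\int_0^1\sum_{a:\ \delta_a\leq Dt}2^{-a}\,\frac{\mathrm{d}t}{t^m}\leq4D^d\int_0^1\frac{\mathrm{d}t}{t^m\omega(Dt)}\lesssim D^d.
\]
The balls $\frac15A_j$ are disjoint, so the maximal theorem gives
\[
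\sum_{j\in J_a}t_j^d\bigl(\inf_{A_j}v_{\delta_a}^*\bigr)^2\lesssim\|v_{\delta_a}\|_2^2.
\]
Insert~\eqref{Mj} into~\eqref{start}, with $\delta=\delta_a$ for $j\in J_a$, and apply the Cauchy--Schwarz inequality. This gives
\begin{equation}\label{twoterms}
wD^d\lesssim\sum_{j\in J}w_jg(t_j)+\Bigl(D^d\sum_{j\in J}w_j^2t_j^d\,\omega(t_j)\Bigr)^{1/2}.
\end{equation}
If the first term on the right is the larger one, then~\eqref{goal} follows from~\eqref{convex} and~\eqref{zeta}. Otherwise,
\begin{equation}\label{second}
\sum_{j\in J}w_j^2t_j^d\,\omega(t_j)\gtrsim w^2D^d.
\end{equation}
It remains to choose $\omega$ and to deduce~\eqref{goal} from~\eqref{second}.

\medskip\noindent\emph{Case $k\geq2$.} Take $\omega=\ph$. Then~\eqref{omega} holds because $D\leq1$ and $\int_0\mathrm{d}r/h(r)<\infty$. For $j\in J$, \eqref{gscale} gives $g(|A_j|_f)\gtrsim\min(1,w^{d-2})\,w_j^2g(t_j)$. By~\eqref{second},
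\[
\sum_jg(|A_j|_f)\gtrsim\min(w^2,w^d)D^d\geq\zeta(B).
\]

\noindent\emph{Case $k=1$.} Let $\chi(t)=h(\eps t)/t$, with $\eps$ so small that $u\mapsto\log\chi(e^{-u})$ is concave on $[0,\infty)$. This concave function is unbounded above, since $\int_0^1\mathrm{d}t/(t\chi(t))<\infty$. Hence it is nondecreasing. Take
\[
\omega(t)=(t/D)^{1-m}\chi\bigl((t/D)^\beta\bigr).
\]
The first condition in~\eqref{omega} follows by the substitution $t\mapsto t^\beta$. For $\delta\leq t\leq D$, comparing the slopes of two chords of the concave function gives
\[
\frac{\chi(\delta)}{\chi(t)}\leq\left(\frac{\chi((\delta/D)^\beta)}{\chi((t/D)^\beta)}\right)^{1/\beta}.
\]
As $\ph(t)\asymp t^{1-m}\chi(t)$, we get $\ph(\delta)/\ph(t)\lesssim(\omega(\delta)/\omega(t))^{1/\beta}$, which gives the second condition. Finally, $|A_j|_f\lesssim(t_j/D)^\beta$ by~\eqref{qs}, so
\[
w_j^2t_j^d\,\omega(t_j)=D^{d-2}|A_j|_f^2\,\chi\bigl((t_j/D)^\beta\bigr)\lesssim D^{d-2}g(|A_j|_f).
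\]
By~\eqref{second}, $\sum_jg(|A_j|_f)\gtrsim|B|_f^2\geq|B|_f^d\geq\zeta(B)$.\qed

\section{Proof of Theorem~\ref{thmsharp}}\label{pfsharp}

\subsection{Approximation by points}

For a sequence $\ell_n$ decreasing to zero, take the points $z\in\ell_n\Z^d$ with radii $r_n=(d\ell_n)^{d/s}$. The exceptional set is empty. Since $s<d$, we can choose the sequence so that
\[
\sum_{n'>n}\ell_{n'}\leq r_n\qquad\text{and}\qquad(4r_n/\ell_n)^{s2^{-n}}\leq2^{-n}.
\]
Let $f_n(p)=z+(p-z)(2|p-z|/\ell_n)^{2^{-n}}$ on each ball $B(z,\ell_n/2)$ with $z\in\ell_n\Z^d$, and let $f_n(p)=p$ elsewhere. This homeomorphism is $(1+2^{-n})$-Lipschitz, has dilatation at most $(1+2^{-n})^{d-1}$ and moves points by at most $\ell_n$. The maps $f_1\circ\cdots\circ f_n$ are thus uniformly Lipschitz and uniformly quasiconformal. They converge uniformly to a nonconstant map $f$, which is therefore quasiconformal~\cite{Vai}.

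The set $f(B(z,r_n))$ lies in the image of $\overline{B(z,2r_n)}$ under $f_1\circ\cdots\circ f_n$. Its diameter is therefore $\lesssim r_n(4r_n/\ell_n)^{2^{-n}}$. The $\mathrm{O}(\ell_n^{-d})$ balls of level $n$ that meet a given unit cube thus have images of total $\Id^s$-cost $\lesssim2^{-n}$. Hence $\hau^g(f(\F))=0$, which proves~(a).

\subsection{A family of singular metrics}

The following is a variant of the construction in~\cite{Rom}, which can be switched off on any range of scales. We use closed triadic subcubes of $[0,1]^d$. Let $\eps_0=3^{-4d3^d}$, and let $\Lambda$ be any set of positive integers. Put $\sigma([0,1]^d)=1$. For a cube $Q'$ of generation $q$ with parent $Q$, put
\[
\frac{\sigma(Q')}{\sigma(Q)}=\begin{cases}1/3&\text{if }q\notin\Lambda,\\ \eps_0&\text{if }q\in\Lambda\text{ and }Q'\text{ is the central child of }Q,\\ 1/2&\text{otherwise.}\end{cases}
\]

\begin{lem}\label{metric}
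Intersecting cubes of the same generation have comparable values of $\sigma$, uniformly in $\Lambda$. There is a metric $\varrho$ on $[0,1]^d$, quasisymmetrically equivalent to the Euclidean one, in which each cube $Q$ has diameter at most $\sigma(Q)$.
\end{lem}

\begin{proof}
The digit strings of adjacent triadic intervals have the forms $\ldots a\,2\ldots2$ and $\ldots(a+1)\,0\ldots0$. So there is at most one position where exactly one of them has the digit~$1$. The products defining $\sigma$ for two intersecting cubes thus differ in at most $d$ factors. This proves the first assertion.

Let $\varrho(p,p')$ be the infimum of $\sum_i\sigma(Q_i)$ over the finite chains of successively intersecting cubes joining $p$ to $p'$. The triangle inequality and the diameter bound are clear. Suppose that $3^{1-q}\leq\|p-p'\|_\infty<3^{2-q}$, and let $Q\ni p$ have generation $q$. We claim that $\varrho(p,p')\asymp\sigma(Q)$. All the ratios $\sigma(Q')/\sigma(Q)$ above lie in $[\eps_0,1/2]$, so the claim implies that $\varrho$ is a metric and that the identity map is quasisymmetric.

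For the upper bound, use a chain of boundedly many cubes of generation $q$. For the lower bound, let $U=\{p''\:|\:\|p''-p\|_\infty<2\cdot3^{-q}\}$, and follow a chain from $p$ up to its first cube not contained in $U$. All the cubes so far meet $U$. If one of them has generation at most $q$, its weight is $\gtrsim\sigma(Q)$.

Otherwise, note that their projections on some coordinate axis cover a triadic interval of generation $q$. Define a probability measure $\mu$ on this interval by splitting mass equally between the two outer children at generations in $\Lambda$, and among all three children at the other generations. It has no atoms. If $Q'$ is one of our cubes and $Q^*$ is its ancestor of generation $q$, the projection of $Q'$ has measure either $0$ or $\sigma(Q')/\sigma(Q^*)$. Since $\sigma(Q^*)\asymp\sigma(Q)$, we conclude that $\sum\sigma(Q')\gtrsim\sigma(Q)$.
\end{proof}

\subsection{A Nikodym configuration}

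We again normalize $h$ so that $\ph\geq1$.

\begin{lem}\label{nikodym}
Suppose that $\int_0\mathrm{d}r/h(r)^{1/m}=\infty$, and let $\ell,\eps\in(0,1)$. There is a finite family $\mathcal Q$ of triadic cubes with $\sum_{Q\in\mathcal Q}g(|Q|)\leq\eps$ and the following property. Every $p\in[0,1]^d$ lies on a $k$-plane $P$ such that $\mathcal Q$ covers $(P\cap[0,1]^d)\setminus B(p,3\ell)$.
\end{lem}

\begin{proof}
Let $R=d/\ell$. Take a $1$-Lipschitz path $\Gamma:[0,L]\to\R^k$ whose image is the union of the segments $[-R,R]$ on the coordinate axes. If $|x|\geq\ell$, then $\Gamma(s)\cdot x=1$ for some $s$. Put $c(s,x)=e^{s-L}(1-\Gamma(s)\cdot x)$.

Let $0<\theta\leq1/(2d)$. For $n\geq0$, choose $\delta_n$ with $h(\delta_n)^{1/m}=\theta2^{-n}$, and put $a_n=2^n\delta_n=\theta\ph(\delta_n)^{-1/m}$. The sequence $(a_n)$ is nonincreasing and bounded by $\theta$. Its sum diverges, because $\int_{\delta_{n+1}}^{\delta_n}h(r)^{-1/m}\dd r\leq2a_n/\theta$. Let $s_j=\min(L,\sum_{n<j}a_n)$. Consider the planes in $\R^k\times\R^m$ given by
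\begin{equation}\label{planes}
y=\frac1{2dR}\sum_{j\geq0}2^{-j}c(s_j,x)\,e_j,\qquad e_j\in\{-1,1\}^m.
\end{equation}
These affine maps and their partial sums are $1$-Lipschitz.

If $|x|\leq1/(2R)$, then $c(s,x)$ is at least $e^{-L}/2$ and is nondecreasing in $s$. Each number $b_j=2^{-j}c(s_j,x)$ is then at most the sum of the later ones. By the greedy algorithm, the sums $\sum_j\pm b_j$ fill the interval $[-\sum b_j,\sum b_j]$. So the planes cover the ball $B(0,\ell')$, where $\ell'=e^{-L}/(2dR)\leq\ell$ does not depend on $\theta$.

Now let $\ell\leq|x|\leq d$. Choose $n$ with $s_n<L$ such that $\Gamma(s)\cdot x=1$ for some $s\in[s_n,s_{n+1}]$. For $j\geq n$, we have $|c(s_j,x)|\leq d(j-n+1)a_n$. The terms with $j\geq n$ therefore contribute $\mathrm{O}(\delta_n)$ to~\eqref{planes}, while the earlier terms give at most $2^{nm}$ affine maps. Moreover $|1-\Gamma(s_n)\cdot x|\leq da_n\leq1/2$. This forces $|\Gamma(s_n)|\geq1/(2d)$, and confines $x$ to a slab of width $\lesssim a_n$. The parts of all the planes above the points $x$ with this value of $n$ are thus covered by $\lesssim2^{nm}a_n\delta_n^{-k}$ balls of radius $\delta_n$. Their $g$-cost is $\lesssim2^{nm}a_nh(\delta_n)=\theta^ma_n$. The finitely many values of $n$ give a total cost $\lesssim\theta^m(L+1)$.

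Finally, cover $[0,1]^d$ by finitely many balls of radius $\ell'$ centered in it, and translate the configuration to each center. Replace each covering ball by boundedly many triadic cubes of comparable size, and take $\theta$ small. This suffices, because on a plane~\eqref{planes} through $p\in B(0,\ell')$, the points with $|x|<\ell$ lie in $B(p,3\ell)$.
\end{proof}

\subsection{End of the proof}

Let $V=(1/3,2/3)^d$. We build $\Lambda$ and the family in stages. Suppose that, before stage $n$, the set $\Lambda$ has been decided up to generation $q$.

Put the next $N$ generations in $\Lambda$, and let $q'=q+N$. Let $E_n$ be the union of the cubes of generation $q'$ for which at least $3^{-d}N/2$ of the last $N$ steps are central. These cubes satisfy $\sigma(Q)\leq3^{-2dN}$, and there are at most $3^{d(q+N)}$ of them. Recall that $g(t)\lesssim t$ for $t\leq1$. Taking $N$ large, we can ensure that the sum of $g(\sigma(Q))$ over these cubes and their neighbors is at most $2^{-n}$. By the law of large numbers, we can also ensure that $E_n$ has measure at least $1-2^{-n}$.

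Apply Lemma~\ref{nikodym} with $3\ell=3^{-q'}$. Take $\eps\leq2^{-n}3^{-dq'}$ so small that all cubes in $\mathcal Q$ have generation greater than $q'$. Let $q''>q'$ bound their generations, and leave $q'+1,\ldots,q''$ out of $\Lambda$. Then $\sigma(Q)\leq3^{q'}|Q|$ for $Q\in\mathcal Q$, so $\sum_{\mathcal Q}g(\sigma(Q))\leq2^{-n}$ by~\eqref{gscale}.

Each point of $E_n$ lies on a plane whose intersection with $[0,1]^d$ is covered by these two collections of cubes. Let $r=3^{-q''}$. By compactness, the $r^2$-neighborhoods of finitely many such planes cover $E_n$. Add these planes to the family, with radius $r$. Inside $V$, their $r$-neighborhoods are covered by the cubes above and their neighbors. By Lemma~\ref{metric}, this cover has $g$-cost $\lesssim2^{-n}$ in the metric $\varrho$, whatever the later choices are.

By the Borel--Cantelli lemma, almost every point of $V$ lies in all but finitely many $E_n$. Since $r^2=\mathrm{o}(h(r)^{1/m})$, condition~\eqref{H} holds, also for the gauge before normalization. If $f$ is the identity map from $V$ to $(V,\varrho)$, the summability of the costs gives $\hau^g(f(\F\cap V))=0$.\qed

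\section{Proof of Theorem~\ref{thmcdim}}\label{pfcdim}

The set $\F$ is dense in $V$ by Theorem~\ref{thmqc}. A quasisymmetric map on $\F\cap V$ therefore extends to a quasisymmetric map $f$ from $V$ into the completion of the target~\cite[Chapter~10]{Hei}. By Theorem~\ref{thmclasses}(b), it suffices to show that $\F\in\G_f^{\Id^\alpha}(V)$ for values of $\alpha$ equal or arbitrarily close to $k+s$.

In case~(a), $X$ meets almost every line in a given direction in a countable set~\cite[Theorem~7.7]{Mat}, so Theorem~\ref{thmqs}(a) applies. In case~(b), condition~\eqref{H} holds for $\Id^{s'}$ whenever $0<s'<s$, and Theorem~\ref{thmqs}(b) or~(c) applies to this gauge.

In case~(c), let $N=\lceil s\rceil$, and fix $\alpha$, $s_1$ and $s_2$ with
\[
N-1<\alpha-k<s_1<s_2<s.
\]
Constants may now depend on these exponents. As $k\geq2$, we have $\alpha>N+1$. By interpolation with $L^\infty$, the estimate~\eqref{kak} in $\R^{N+1}$ thus holds with $L^\alpha$ norms. Let $O$, $B$ and $(A_j)$ be as in Section~\ref{pfqs}. By Proposition~\ref{criterion} for the gauge $\Id^\alpha$, it is enough to prove that $\sum_j|A_j|_f^\alpha\gtrsim|B|_f^\alpha$.

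Select planes as in Subsection~\ref{selection}, with $\rho_*$ so small that $(\rho_l/D)^m\leq(r_l/D)^{s_2}$. Then rescale both spaces so that $D=|B|_f=1$. Let $\mu$ be the measure on $\R^m$ that spreads mass $\rho_l^m$ uniformly over $B(y_l,r_l)$, for each $l$. By~\eqref{selected}, it has mass $\asymp1$. A ball of radius $t\leq1$ receives mass $\lesssim t^m$ from the indices with $\rho_l\leq t$. Boundedly many other indices contribute to it, each at most $r_l^{s_2}\min(1,t/r_l)^m\leq t^{s_2}$. So the $s_1$-energy of $\mu$ is $\lesssim1$.

Since $s_1<N\leq m$, the average of the $s_1$-energies of the images of $\mu$ under orthogonal projections onto $N$-dimensional subspaces is also $\lesssim1$, see~\cite[Chapter~9]{Mat}. Fix a projection $\pi:\R^m\to\R^N$ for which this energy is $\lesssim1$, and discard the points where the potential of the projected measure is large. We are left with a restriction of $\mu$, still denoted by $\mu$ and of mass $\asymp1$, such that
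\begin{equation}\label{frostman}
\mu(\{y\:|\:|\pi y-v|<t\})\lesssim t^{s_1}\qquad\text{for all }v\in\R^N\text{ and }t>0.
\end{equation}

For $y\in B(y_l,r_l)$ and $\theta\in\mathbb S^{k-1}$, the segment
\[
\gamma_{y,\theta}=\{(x_0+\tau\theta,\,y+\tau L_l\theta)\:|\:\kappa\leq\tau\leq2\kappa\}
\]
lies in $O\cap B$. For dyadic $\delta$, let $T_\delta(y,\theta)$ be the sum of $|A_j|_f$ over the balls that meet $\gamma_{y,\theta}$ and satisfy $\delta/2<t_j\leq\delta$. Lemma~\ref{segment} gives $\sum_\delta T_\delta(y,\theta)\gtrsim1$.

The map $\Xi(x,y)=(1,\pi y)/|x-x_0|\in\R^{N+1}$ is Lipschitz on the part of $2B$ where $|x-x_0|\geq\kappa/2$. It sends $\gamma_{y,\theta}$, in a bi-Lipschitz way, onto a segment parallel to $(1,\pi y)$. Let $z_j$ be the center of $A_j$, and for a large constant $C$ put
\[
\phi_{\delta,\theta}=\max_j\ \delta^{-1}|A_j|_f\,\mathbf 1_{B(\Xi(z_j),C\delta)}.
\]
The maximum is over the set $J_{\delta,\theta}$ of indices $j$ such that $\delta/2<t_j\leq\delta$ and $A_j$ meets $\gamma_{y,\theta}$ for some $y$. A subsegment of length $\delta$ meets boundedly many of these balls, because the $\frac15A_j$ are disjoint. Hence $T_\delta(y,\theta)\lesssim\mathcal K_\delta\phi_{\delta,\theta}$ at every direction within $\delta$ of that of $(1,\pi y)$. Average over these directions, and use~\eqref{frostman} and the maximal estimate. For any fixed $\eps>0$, we obtain
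\[
\int T_\delta(y,\theta)^\alpha\dd\mu(y)\lesssim\delta^{s_1-N}\|\mathcal K_\delta\phi_{\delta,\theta}\|_\alpha^\alpha\lesssim\delta^{s_1+1-\alpha-\eps}\sum_{j\in J_{\delta,\theta}}|A_j|_f^\alpha.
\]
A given $j$ belongs to $J_{\delta,\theta}$ only for a set of $\theta$ of measure $\lesssim\delta^{k-1}$. Integrating in $\theta$ and applying Minkowski's inequality, we get
\[
1\lesssim\sum_\delta\|T_\delta\|_{L^\alpha(\mathrm{d}\mu\dd\theta)}\lesssim\sum_\delta\delta^{(k+s_1-\alpha-\eps)/\alpha}\Bigl(\sum_j|A_j|_f^\alpha\Bigr)^{1/\alpha}.
\]
The sum over dyadic $\delta\leq1$ converges if we take $\eps<k+s_1-\alpha$. This completes the proof.\qed

\end{document}
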